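# A short proof of Fima's theorem on amenable actions of groups acting on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fima showed that amalgams, HNN extensions and finite graphs of groups with finite edge groups have amenable, transitive and faithful actions whenever the vertex groups have suitable amenable actions. We give a direct proof in two steps. First, the whole group acts amenably on a product of the given sets. Second, twisting by one involution makes an amenable faithful action transitive. The proof uses no Baire category, no induced actions, no matching of Følner sets and no induction on the number of edges. It also shows that the faithfulness hypothesis on the vertex actions is unnecessary.

## 1. Introduction

All groups whose actions we study, and all sets on which they act, are countable. An action of $G$ on $Y$ is *amenable* if it has a *Følner sequence*: non-empty finite sets $C_n\subset Y$ with
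$$|gC_n\setminus C_n|=o(|C_n|)\qquad\text{for every } g\in G.$$
This is the usual definition, since $|gC\,\triangle\, C|=2|gC\setminus C|$. The action *has infinite orbits* if every orbit is infinite. It is *almost free* if every $g\neq1$ has finitely many fixed points. Let $\mathcal A$ be the class of groups with an amenable, transitive and faithful action on an infinite set.

### Known results

Van Douwen [vD] showed that non-abelian free groups are in $\mathcal A$. Glasner and Monod [GM] introduced the class and determined which free products belong to it. Moon [M] treated amalgams over a finite subgroup in which one factor is infinite and amenable. Fima proved the following two theorems.

**Theorem A** ([F, Theorem 1.2]). *Let $\Sigma$ be a finite group.*

1. *Let $\Sigma\le H$ and let $\theta:\Sigma\to H$ be an injective homomorphism. If $H$ has an amenable faithful action with infinite orbits in which $\Sigma$ and $\theta(\Sigma)$ act freely, then $\mathrm{HNN}(H,\Sigma,\theta)\in\mathcal A$.*
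2. *Let $\Sigma\le\Gamma_1,\Gamma_2$. If each $\Gamma_i$ has an amenable faithful action with infinite orbits in which $\Sigma$ acts freely, then $\Gamma_1*_\Sigma\Gamma_2\in\mathcal A$.*

**Theorem B** ([F, Theorem 1.3]). *Let $\Gamma$ act without inversion on a tree with at least one edge, with finite edge stabilizers and finite quotient graph. If every vertex stabilizer has an amenable, almost free action with infinite orbits, then $\Gamma\in\mathcal A$.*

The proof in [F] is the only one I know of these statements in full. Fima, Moon and Stalder [FMS] later obtained highly transitive amenable actions in special cases, quoting [F, Lemmas 3.2 and 4.2] for amenability.

Azuelos and Gaboriau [AG] found another route to $\mathcal A$. They showed, for example, that a group with infinitely many ends and no non-trivial finite normal subgroup is in $\mathcal A$ once it has an amenable action with infinite orbits. That route rests on their topological transitivity theorem for spaces of subgroups, and it needs an amenable action of the whole group as input.

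### Statement

A *graph of groups* is a connected graph with a group $G_v$ at each vertex $v$. Each edge $e$ has endpoints $e^-,e^+$ (possibly equal), a group $\Sigma_e$ and embeddings $i_e^\pm:\Sigma_e\to G_{e^\pm}$. Fix a spanning tree $T$. The *fundamental group* $\Gamma$ is generated by the groups $G_v$ and letters $t_e$, subject to
$$t_e\,i_e^-(\sigma)\,t_e^{-1}=i_e^+(\sigma)\quad(\sigma\in\Sigma_e),\qquad t_e=1\quad(e\in T).\tag{1}$$

The only results we quote are two basic facts of Bass–Serre theory [S, §I.5]:

- The groups $G_v$ embed in $\Gamma$.
- A group acting without inversion on a tree is the fundamental group of a graph of groups on the quotient graph, whose vertex and edge groups are vertex and edge stabilizers.

Call a $G_v$-set *admissible* if it is amenable and each subgroup $i_e^\pm(\Sigma_e)$ with $e^\pm=v$ acts freely on it.

**Theorem 1.** *Let $\Gamma$ be the fundamental group of a finite graph of groups with at least one edge and with finite edge groups. Suppose that for each $v$ there is an admissible $G_v$-set $Y_v$ with infinite orbits. Then $\Gamma$ has an amenable, transitive and faithful action on an infinite set $X$.*

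*Moreover, as a $G_v$-set, $X$ is a disjoint union of copies of $Y_v$ and of free orbits. In particular, an element of $G_v$ with no fixed point in $Y_v$ has none in $X$.*

This contains the strongest statement in [F], its Theorem 5.1, which also assumes that the $Y_v$ are faithful.

### What is new

The main contribution is the proof, which consists of Lemmas 2 and 3 below. In [F], Følner sets for $\Gamma$ are made one at a time, by modifying a permutation so that it approximately matches two Følner sets of vertex groups. Here they are simply products of the given Følner sets. Amenability and faithfulness are therefore available from the start, and we only have to preserve them while joining the orbits.

| In [F] | Here |
|---|---|
| Six properties of induced actions, and almost malnormality (2.5, 2.6) | Add one free orbit |
| Resizing and matching Følner sets (2.4, 3.2, 4.2) | Take a product (Lemma 2) |
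| Four further density arguments, for transitivity and faithfulness, and Baire's theorem (§§3–4) | One involution, the same for amalgams and HNN extensions (Lemma 3) |
| Induction on edges with a strengthened hypothesis (3.3, 4.3, §5) | Not needed |

Several ingredients have precedents. Lemma 2 is a variant of B. H. Neumann's permutational product [N]. Joining two orbits of a free product by conjugating one factor by a transposition appears in [GM, Theorem 3.4]. Exchanges of $\Sigma$-orbits are used in [M] and [F], and [F] uses the remote layers of $Y\times\mathbb N$ to keep faithfulness. The passage to tuples in Lemma 4, needed only for Theorem B, is Fima's; we reprove it.

## 2. An amenable action on a product

**Lemma 2.** *Let $\Gamma$ be the fundamental group of a finite graph of groups with finite edge groups, and let $Y_v$ be admissible $G_v$-sets. Then there is an amenable $\Gamma$-set $Z$ which, for each $v$, is isomorphic as a $G_v$-set to a disjoint union of copies of $Y_v$.*

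*Proof.* Choose a Følner sequence $(C_{v,n})_n$ in each $Y_v$, and put
$$Z=\prod_v Y_v\times\prod_e\Sigma_e,\qquad C_n=\prod_v C_{v,n}\times\prod_e\Sigma_e .$$
By the triangle inequality, the permutations $w$ of $Z$ with $|wC_n\triangle C_n|=o(|C_n|)$ form a group $W$. Let $G_v$ act on the coordinate $Y_v$, and let $\Sigma_e$ act on the coordinate $\Sigma_e$ by left multiplication. This gives homomorphisms $\rho_v:G_v\to W$ and $\lambda_e:\Sigma_e\to W$.

*Claim. For each edge $e$, the homomorphisms $\rho_{e^-}i_e^-$ and $\rho_{e^+}i_e^+$ are conjugate in $W$.*

Let $\varphi$ be either one. It suffices to conjugate $\varphi$ to $\lambda_e$. These two actions of $\Sigma_e$ use different coordinates, so they commute and generate a finite group $K\le W$. On each $K$-orbit they are free actions of the same group on the same finite set, so they are isomorphic there. Hence some permutation $u$ of $Z$ that preserves every $K$-orbit conjugates $\varphi$ to $\lambda_e$. Since
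$$uC_n\setminus C_n\subset\bigcup_{k\in K}(kC_n\setminus C_n),$$
we have $u\in W$. This proves the claim.

The claim remains true when any $\rho_v$ is replaced by a $W$-conjugate. Choose a root of $T$. Moving away from the root, conjugate each $\rho_v$ so that $\rho_{e^-}i_e^-=\rho_{e^+}i_e^+$ for the edge $e$ joining $v$ to its parent. For $e\notin T$, send $t_e$ to a conjugating element given by the claim.

The relations (1) now hold, so we have a homomorphism $\Gamma\to W$. By the definition of $W$, the sequence $(C_n)$ is Følner for this action. Each $G_v$ acts by a conjugate of its coordinate action, which is a disjoint union of copies of $Y_v$. ∎

## 3. One involution makes the action transitive

Let $\Sigma$ be finite. We say that $(A,B,\Sigma)$ is a *splitting* of $\Gamma$ in either of two cases:

- $\Gamma=A*_\Sigma B$;
- $\Gamma=\langle A,t\mid t\sigma t^{-1}=\theta(\sigma),\ \sigma\in\Sigma\rangle$ is an HNN extension and $B=t^{-1}At$.

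Suppose that $\Gamma$ acts on a set $X$ and that $c$ is an involution of $X$ commuting with $\Sigma$. Define the *twisted action* $\star$ by leaving the action of $A$ unchanged and setting
$$b\star x=cbc\,x\quad(b\in B)\ \text{ in the first case},\qquad t\star x=tc\,x\ \text{ in the second}.$$
The defining relations of $\Gamma$ hold because $c$ commutes with $\Sigma$. In both cases each $b\in B$ acts by $cbc$, since $(tc)^{-1}a(tc)=c(t^{-1}at)c$.

**Lemma 3.** *Let $(A,B,\Sigma)$ be a splitting of $\Gamma$. Let $Y$ be an amenable faithful $\Gamma$-set on which $\Sigma$ acts freely and both $A$ and $B$ have infinite orbits. Let $\Gamma$ act on $X=Y\times\mathbb N$ by $g(y,k)=(gy,k)$. Then some twist of this action is transitive, faithful and amenable.*

*Proof.* Write $Y$ as an increasing union of finite $\Sigma$-invariant sets $F_k$, and put
$$P=\bigcup_k F_k\times\{k\}.$$
Every $A$-orbit or $B$-orbit in $X$ is infinite and lies in one layer $Y\times\{k\}$. So it has infinitely many points outside $P$.

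List all pairs consisting of an $A$-orbit and a $B$-orbit in $X$ as $(O_i,O_i')$, $i\ge1$. Choose successively
$$x_i\in O_i\setminus P,\qquad x_i'\in O_i'\setminus P,$$
taking each point outside the $\Sigma$-orbits of the finitely many points chosen before it. Let $c$ exchange $\sigma x_i$ and $\sigma x_i'$ for all $i$ and all $\sigma\in\Sigma$, and let it fix every other point. Since $\Sigma$ acts freely, $c$ is a well-defined involution. It commutes with $\Sigma$ and fixes $P$ pointwise. Twist by $c$.

*Transitivity.* The new $B$-orbits are the images under $c$ of the old ones, and $x_i\in O_i\cap cO_i'$. So every $A$-orbit meets every new $B$-orbit, and $\star$ is transitive.

*Faithfulness.* For each $y\in Y$, the involution $c$ fixes $(y,k)$ for all large $k$. Therefore, for each $g\in\Gamma$ and $y\in Y$,
$$g\star(y,k)=(gy,k)\qquad\text{for all large }k.\tag{2}$$
Indeed, (2) holds for the generators and their inverses, and it passes to products. As $Y$ is faithful, (2) shows that $\star$ is faithful.

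*Amenability.* Enumerate $\Gamma=\{g_1,g_2,\dots\}$ and let $(C_n)$ be a Følner sequence in $Y$. Choose $k_n$ so large that the equality in (2) holds at $k=k_n$ for all $y\in C_n$ and all $g\in\{g_1,\dots,g_n\}$. Then $(C_n\times\{k_n\})_n$ is a Følner sequence for $\star$. ∎

## 4. Proofs of the theorems

**Proof of Theorem 1.** Take $Z$ from Lemma 2 and let $Y=Z\sqcup\Gamma$, where $\Gamma$ acts on itself by left multiplication. Then $Y$ is amenable and faithful. As a $G_v$-set it is a disjoint union of copies of $Y_v$ and of free orbits. Each $G_v$ is infinite, because it has an infinite orbit in $Y_v$. So the vertex groups have infinite orbits on $Y$, and the edge groups act freely.

If some edge $e$ lies outside $T$, then (1) presents $\Gamma$ as an HNN extension over $\Sigma_e$ with stable letter $t_e$. Otherwise any edge $e$ cuts the graph in two, and (1) presents $\Gamma$ as an amalgam over $\Sigma_e$. In either case we get a splitting $(A,B,\Sigma)$ in which $A$ and $B$ each contain a conjugate of a vertex group. Thus $A$ and $B$ have infinite orbits on $Y$, and Lemma 3 gives the required action on $X=Y\times\mathbb N$.

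Each $G_v$ lies in $A$ or in $B$, so twisting changes its action at most by conjugation by $c$. This gives the description of $X$ as a $G_v$-set. ∎

**Proof of Theorem A.** Apply Theorem 1 to a single loop for (1), and to a single edge with two distinct endpoints for (2). ∎

For Theorem B it remains to make the edge groups act freely.

**Lemma 4.** *Let $G$ have an amenable, almost free action on $Y$ with infinite orbits, and let $F\subset G\setminus\{1\}$ be finite. Then $G$ has an amenable action with infinite orbits in which no element of $F$ has a fixed point.*

*Proof.* Let $(C_n)$ be a Følner sequence in $Y$. Given $M$, any $M$ distinct elements of the infinite group $G$ send all but finitely many $y\in Y$ to $M$ distinct points. Since the orbits are infinite, we can enlarge this set of elements to a finite set $S$ with $|Sy|\ge M$ for every $y$. Then $M\le|SC_n|\le(1+o(1))|C_n|$. Hence $|C_n|\to\infty$.

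Choose $m\ge1$ larger than the number of fixed points of each element of $F$. Let $G$ act diagonally on the set $Y'$ of $m$-tuples of distinct points of $Y$. The orbits are infinite, and no element of $F$ fixes such a tuple. The sets $D_n=C_n^m\cap Y'$ satisfy $|D_n|/|C_n|^m\to1$, because $|C_n|\to\infty$. Also
$$|gD_n\setminus D_n|\le m\,|gC_n\setminus C_n|\,|C_n|^{m-1}=o(|C_n|^m).$$
So the $D_n$, for large $n$, form a Følner sequence. ∎

**Proof of Theorem B.** Write $\Gamma$ as the fundamental group of its quotient graph of groups. Apply Lemma 4 to each $G_v$, taking for $F$ the non-identity elements of the finitely many incident edge groups. This gives admissible sets $Y_v$ with infinite orbits, so Theorem 1 applies. ∎

## 5. A complement

This section is not needed for Fima's theorems. Two small changes to the proof allow infinite graphs and require infinite orbits at only one vertex.

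**Theorem 5.** *Let $\Gamma$ be the fundamental group of a countable graph of groups with finite edge groups, and let $Y_v$ be admissible $G_v$-sets, possibly finite. Suppose that, for one vertex $p$, the set $Y_p$ has infinite orbits and $G_p\ne\Gamma$. Then the conclusions of Theorem 1 hold.*

*Proof.* In the proof of Lemma 2, enumerate the factors of $Z$ and choose a base point in each. Replace $Z$ by the countable set of tuples that equal the base point in all but finitely many coordinates. In $C_n$, replace each factor after the $n$-th by its base point. The rest of that proof is unchanged. Put $Y=Z\sqcup\Gamma$ as before.

There is a splitting $(A,B,\Sigma)$ along an edge with $G_p\le A$ and $B\neq\Sigma$. If some edge lies outside $T$, use that edge; then $B$ is infinite. Otherwise $\Gamma$ is generated by $G_p$ and the groups $B$ obtained by cutting the edges at $p$. Since $\Gamma\ne G_p$, one of these is larger than its edge group. Fix $b\in B\setminus\Sigma$, and note that $A$ has infinite orbits on $Y$.

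In the proof of Lemma 3, now let $(O_i,O_i')$ list all pairs of $A$-orbits. Choose successively $x_i\in O_i$, $x_i'\in O_i'$ and $z_i$ in the free orbit $\Gamma\times\{1\}$, so that the $\Sigma$-orbits of all the points $x_i,x_i',z_i,bz_i$ are pairwise disjoint and miss $P$. Each choice has to avoid only finitely many points, because $\Sigma z\ne\Sigma bz$ for every $z$ in a free orbit.

Let $c$ exchange $\sigma x_i$ with $\sigma z_i$, and $\sigma x_i'$ with $\sigma bz_i$, for all $i$ and $\sigma$, and let it fix every other point. Then $b\star x_i=cbc\,x_i=x_i'$, so the twisted action is transitive. Since $c$ fixes $P$, faithfulness and amenability follow from (2) as before. The description of $X$ as a $G_v$-set is also unchanged. ∎

For a single edge with $G_p$ infinite and amenable and $Y_p=G_p$, Theorem 5 recovers Moon's result [M, Theorem 2].
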